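# The exact size of the Nekhoroshev remainder and its relation to Arnold diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size of the optimal remainder $\mathcal R$ of the resonant normal form in the Hamiltonian of Froeschlé et al. (2000), and in its analogue with $n$ degrees of freedom. The optimum is taken over all normalization schemes, and the estimates hold for every sufficiently small $\epsilon$. On a domain of size $\sqrt\epsilon$ around almost any point of a resonance of multiplicity $m\le n-2$, $\log(1/\mathcal R)$ is of order $\epsilon^{-1/(2(n-m))}$, up to logarithmic factors. For a simple resonance and $n=3$ the exponent is thus $1/4$, in place of the fitted value $0.21$. On longer domains we also find the constant in the exponent. Finally, we prove that the fitted law $D\propto\mathcal R^3$, like every other power law, fails to describe transport along the resonance as $\epsilon\to0$.

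## 1. Introduction

Efthymiopoulos (2008) computed a simply resonant normal form for the Hamiltonian of Froeschlé et al. (2000), and compared its optimal remainder with the diffusion coefficient $D$ measured by Lega et al. (2003). The data were fitted by two laws,

$$\|R_{opt}\|\propto\exp(-b/\epsilon^{0.21}),\qquad D\propto\|R_{opt}\|^3 .$$

This programme was continued, by numerical and semi-analytical means, by Efthymiopoulos and Harsoula (2013), Cincotta et al. (2014) and Guzzo et al. (2020). Behind it lies a heuristic principle of Morbidelli and Giorgilli (1997): the remainder is dominated by the main high order resonances crossing the domain.

On the rigorous side, the theory of Nekhoroshev (1977) gives upper bounds, with local exponent $1/(2(n-m))$ near a resonance of multiplicity $m$ (Lochak 1992, Pöschel 1993). Optimal stability exponents are known in the worst case over all perturbations (Zhang 2011, Zhang and Zhang 2017, Yu and Li 2026). Their optimality is shown by perturbations built for the purpose, and the constants in the exponents do not match. These results give no lower bound for a prescribed Hamiltonian with a single small parameter. Further literature is commented on in section 4.

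Here we ask what becomes of the two fitted laws as $\epsilon\to0$, in the model for which they were found. Let $\mathcal R$ be the optimal remainder on a piece of the resonant zone of half-length $\delta$. The answers are as follows.

a) For $\delta\asymp\sqrt\epsilon$, the exponent of $\mathcal R$ is exactly $1/(2(n-m))$ at almost every point of the resonance. For $\delta\gg\sqrt\epsilon$, the principle of Morbidelli and Giorgilli holds with the exact constant. On the resonance of Lega et al. it reads

$$\log(\epsilon/\mathcal R)=(1+o(1))\,S\,q_{\min}$$

for most domains. Here $S$ is an explicit function of position and $q_{\min}$ is the smallest denominator of a rational frequency in the domain (Theorem 1 and its corollary).

b) For $n=3$, $m=1$, the time $T$ needed to cross a domain of size $\sqrt\epsilon$ obeys the reciprocal bound

$$\log T\;\ge\;\frac{c}{\sqrt\epsilon\,\max\{\log(\epsilon/\mathcal R),1\}} .$$

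An unusually large remainder therefore forces unusually slow transport. We prove that such remainders occur, which excludes every power law between $D$ and $\mathcal R$ (Theorem 2).

The main new ingredient is a lower bound. We show that first order theory gives the correct asymptotics of resonant harmonics at the Nekhoroshev cut-off, although they are exponentially small.

Section 2 defines $\mathcal R$ and gives the tools that bound it from both sides. Section 3 applies them to the model, and section 4 discusses the results. The main technical estimate is proved in the appendix.

## 2. The normal form and its remainder

### 2.1 Resonant module and domains

Consider

$$H=H_0+\epsilon V(\phi),\qquad H_0=\tfrac12|I|^2+I_n,\qquad V=\sum_{k\in\mathbb Z^n}h_ke^{ik\cdot\phi},\tag{1}$$

where $I=(I_1,\dots,I_{n-1})$ and $V$ is real analytic on $\mathbb T^n$. The frequency vector is $\omega(I)=(I,1)$. We identify $\mathbb R^{n-1}$ with $\mathbb R^{n-1}\times\{0\}$, write $\nabla$ for the gradient in the first $n-1$ angles, and use the Euclidean norm $|\cdot|$.

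Fix a primitive module $\mathcal M\subset\mathbb Z^n$ of rank $m\le n-2$ whose resonance

$$\Sigma=\{I:\ k\cdot\omega(I)=0\text{ for all }k\in\mathcal M\}$$

is not empty. We use the following notation.

- $N=\mathcal M^\perp\subset\mathbb R^n$ has dimension $d=n-m\ge2$, and $\pi$ is the orthogonal projection onto $N$.
- $E=N\cap\mathbb R^{n-1}$ is the space of directions along $\Sigma$. A subscript $E$ denotes orthogonal projection onto $E$.
- $\Gamma=N\cap\mathbb Z^n$ has dual lattice $\Gamma^*=\{\pi k:k\in\mathbb Z^n\}$. The elements of $\Gamma^*$ label the harmonics modulo $\mathcal M$.

All points of $\Sigma$ considered lie in a fixed bounded set. The positive constants $c,C$ may depend on this set, on $n$, $V$ and $\mathcal M$, and on the fixed parameters $A,B,\eta$ introduced below. Since $N=E\oplus\mathbb R\omega(I)$ for $I\in\Sigma$,

$$|j|\le C\big(|j_E|+|j\cdot\omega(I)|\big)\qquad(j\in N).\tag{2}$$

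Given $I_*\in\Sigma$, let $U_\delta$ be the closed ball of radius $\delta$ about $I_*$ in $\Sigma$. We work in the *cell*

$$\mathcal D=\{(I,\phi):\ |(I-I_*)_E|\le\delta,\ \operatorname{dist}(I,\Sigma)\le B\sqrt\epsilon\}.$$

The constant $B>0$ is arbitrary. For large $B$ the cell covers the full width of the resonance.

### 2.2 The optimal remainder

A normal form supplies actions along the resonance that vary slowly. We define the optimal remainder by this property alone. Call a $C^1$ map $F:\mathcal D\to E$ *admissible* if

$$e\cdot(\partial F/\partial I)\,e\ge\tfrac12|e|^2\qquad\text{for all }e\in E .$$

With $\dot F=\{F,H\}$, put

$$\mathcal R=\inf_{F\text{ admissible}}\ \max_{\mathcal D}|\dot F|,\qquad\Lambda=\log(\epsilon/\mathcal R).\tag{3}$$

Suppose that a canonical transformation fixes $\phi_n$, satisfies $\|\partial I'/\partial I-\mathrm{Id}\|\le1/2$ on $\mathcal D$, and gives $H=Z+R$, where $Z$ contains only harmonics in $\mathcal M$. Then $F=I'_E$ is admissible and $\dot F=-(\partial R/\partial\phi')_E$. Hence

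$$\mathcal R\le\sup_{I'}\sum_k|k|\,|R_k(I')| .\tag{4}$$

If also $\sum|R_k|e^{s|k|}\le1$ for a fixed $s>0$, Hölder's inequality bounds (4) by $C_\eta(\sup\sum|R_k|)^{1-\eta}$ for every $0<\eta<1$. Lower bounds on $\mathcal R$ therefore pass, with the same exponential rate, to the sum-of-moduli norm used in computations. They apply to every such transformation, whatever the algorithm and the order of normalization.

### 2.3 Normalization with a directional weight

To obtain the exact constant we must let the decay rate of $h_k$ depend on the direction of $k$. Let $w$ be a seminorm on $\mathbb R^n$ and $s>0$ a number such that

$$\sum_k|h_k|e^{w(k)+4s|k|}<\infty.\tag{5}$$

For a convex set $U\subset\mathbb R^{n-1}$, let $U(r)$ be its closed complex $r$-neighbourhood. Given $\rho>0$, set

$$\|f\|_\alpha=\sum_k\sup_{U(\alpha\rho)}|f_k|\;e^{w(k)+\alpha s|k|},\qquad2\le\alpha\le4 .$$

The next lemma is a weighted version of the averaging lemma of Neishtadt (1984) and Pöschel (1993).

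**Lemma 1.** *There is $C_0=C_0(n,V,w,s)$ with the following property. Let $\rho\ge C_0\sqrt\epsilon$, $K\ge1$ and $\mathcal N=-\mathcal N\subset\mathbb Z^n$. Assume that $|k\cdot\omega(I)|\ge K\rho$ on $U(4\rho)$ for all $k\in\mathcal N$. Then there is a real canonical transformation, fixing $\phi_n$ and defined for real $I\in U(\rho)$, with*

$$|I'-I|\le\sqrt\epsilon,\qquad\|\partial I'/\partial I-\mathrm{Id}\|\le\tfrac12 .$$

*In the new variables $H=H_0+Z+f$, where $Z$ has no harmonics in $\mathcal N$, $\|Z\|_2\le C_0\epsilon$ and $\|f\|_2\le\epsilon e^{-K}$.*

*Proof.* Write $L_\chi=\{\cdot,\chi\}$. Since $w$ is subadditive, the norms are submultiplicative, and the usual Cauchy estimate for Lie series holds:

$$\frac1{l!}\|L_\chi^lf\|_{\alpha-\zeta}\le\Big(\frac{C\|\chi\|_\alpha}{\rho\zeta^2}\Big)^l\|f\|_\alpha .\tag{6}$$

Put $\beta=\epsilon/\rho^2$, which is small. At step $i$ write $H=H_0+Z_i+f_i$, where $f_i$ collects the harmonics in $\mathcal N$. Solve $\{H_0,\chi_i\}+f_i=0$, so that $\|\chi_i\|\le\|f_i\|/(K\rho)$. The new Hamiltonian is $H_0+Z_i+P_i$, with

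$$P_i=\sum_{l\ge1}\frac1{l!}L_{\chi_i}^l\Big(Z_i+\frac l{l+1}f_i\Big).$$

At the first step take $\zeta=1$. This gives $\|P_0\|_3\le C\epsilon\beta/K$.

Then make $\lceil K\rceil$ steps with $\zeta=1/\lceil K\rceil$. Assume inductively that $\|f_i\|+\|Z_i-Z_0\|\le2\|P_0\|_3$. The ratio in (6) is then $O(\beta^2)$, and the terms of $P_i$ coming from $f_i$ and $Z_i-Z_0$ are bounded by

$$C(\epsilon\beta/K)\,K^2\|\chi_i\|/\rho\le C\beta^2\|f_i\| .$$

The function $Z_0$ is independent of $I$, and $\|\partial_\phi Z_0\|_3\le C\epsilon$. After a loss $\zeta/2$ we therefore have $\|\{Z_0,\chi_i\}\|\le C\epsilon K\|\chi_i\|/\rho\le C\beta\|f_i\|$. Its further brackets are summed by (6). Thus $\|P_i\|\le C\beta\|f_i\|\le\|f_i\|/e$. This closes the induction and gives the bounds on $Z$ and $f$.

In the variables $(I/\rho,\phi)$ the total displacement is at most $\sum_iC\|\chi_i\|/(\rho\zeta)\le C\beta$ on the complex domain. The bounds on the transformation follow by Cauchy's inequality. ∎

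### 2.4 An obstruction to normalization

Add a constant force $\epsilon g$ to the equations of motion:

$$\dot\phi=\omega(I),\qquad\dot I=-\epsilon\nabla V(\phi)+\epsilon g .\tag{7}$$

The following is a quantitative form of Poincaré's argument against the existence of first integrals.

**Lemma 2.** *If $g\in E$ and (7) has a closed orbit in $\mathcal D$, then $\mathcal R\ge\epsilon|g|/2$.*

*Proof.* Let $F$ be admissible. Its total derivative along the closed orbit has mean zero, so $\langle\{F,H\}\rangle+\epsilon\langle\partial F/\partial I\rangle g=0$. Taking the scalar product with $g$ gives $\epsilon|g|^2/2\le|g|\max|\dot F|$. ∎

## 3. Results

### 3.1 The model and its resonant harmonics

From now on

$$V=1/\Delta,\qquad\Delta(\phi)=n+1-\sum_{i=1}^n\cos\phi_i .\tag{8}$$

For $n=3$ this is the model of Froeschlé et al. (2000), with every angle shifted by half a turn. Expanding in a geometric series shows that all $h_k$ are positive. Define a convex body and a norm in $N$ by

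$$\Omega=\Big\{y\in N:\sum_i\cosh y_i\le n+1\Big\},\qquad\sigma(j)=\max_{y\in\Omega}j\cdot y .$$

The function $V$ is analytic where $\sum\cosh(\operatorname{Im}\phi_i)<n+1$. Hence, for $0<\eta<1$, (5) holds with $w(k)=(1-\eta)\sigma(\pi k)$ and a small $s=s(\eta)$.

**Lemma 3.** *There is $C_1$ with the following property. If $K\ge1$ and $|j\cdot\omega(I)|\ge C_1K\sqrt\epsilon$ on $U_\delta$ for all $j\in\Gamma^*$ with $0<\sigma(j)<K$, then $\Lambda\ge(1-\eta)K-C$.*

*Proof.* Apply Lemma 1 with $U=U_\delta$, $\rho=\max(C_0,B)\sqrt\epsilon$ and

$$\mathcal N=\{k:\ 0<\sigma(\pi k)<K,\ |k|\le K/s\}.$$

The divisors on $U(4\rho)$ are at least $C_1K\sqrt\epsilon-4\rho K/s\ge K\rho$ if $C_1$ is large. Every $k\notin\mathcal M\cup\mathcal N$ has $w(k)+s|k|\ge(1-\eta)K$. Now use (4). ∎

Let $\mathbb T_N\subset\mathbb T^n$ be the subtorus tangent to $N$ at the origin. The restriction of $V$ to $\mathbb T_N$ has Fourier coefficients $W_j=\sum_{\pi k=j}h_k$, $j\in\Gamma^*$. They form a lattice Green function, and the next bound is of a classical type (cf. Ney and Spitzer 1966).

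**Lemma 4.** *For large $|j|$, $W_j\ge c|j|^{-(d-1)/2}e^{-\sigma(j)}$.*

*Proof.* Let $y\in\partial\Omega$ maximize $j\cdot y$. Then $j$ is a positive multiple of the normal $b=\pi(\sinh y_1,\dots,\sinh y_n)$. Write $V=\int_0^\infty e^{-\tau\Delta}d\tau$ and shift the contour:

$$W_je^{\sigma(j)}=\int_0^\infty P_\tau\,d\tau,\qquad P_\tau=\int_{\mathbb T_N}e^{-\tau\Delta(\theta-iy)-ij\cdot\theta}\,d\theta .$$

We have $P_\tau\ge0$, because $e^{-\tau\Delta}$ has non-negative Fourier coefficients. Uniformly in $y\in\partial\Omega$, $\operatorname{Re}\Delta(\theta-iy)\ge c\operatorname{dist}(\theta,0)^2$ and

$$\Delta(\theta-iy)=-ib\cdot\theta+\tfrac12\sum_i\theta_i^2\cosh y_i+O(|\theta|^3).$$

After the substitution $\theta=u/\sqrt\tau$, the quantity $\tau^{d/2}P_\tau$ equals a Gaussian in $(j-\tau b)/\sqrt\tau$, up to a uniform $o(1)$. Hence $P_\tau\ge c|j|^{-d/2}$ whenever $\big|\tau-|j|/|b|\big|\le|j|^{1/2}$. Integrate over this interval. ∎

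The *denominator* of a rational point $I_0\in\Sigma$ is the least integer $q\ge1$ with $q\,\omega(I_0)\in\mathbb Z^n$. The key estimate, proved in the appendix, is the following.

**Proposition.** *Let $I_0\in\Sigma$ be rational with denominator $q$. Let $j$ minimize $\sigma$ among the non-zero vectors of $\Gamma^*$ orthogonal to $\omega(I_0)$, and put*

$$K=\sigma(j),\qquad\vartheta=\epsilon q^2K^{3/2}.$$

*If $1/K$ and $\vartheta$ are smaller than a suitable constant, there is a continuous function $g:\mathbb T_N\to E$ with these properties.*

*i) For each $\theta$, system (7) with $g=g(\theta)$ has a closed orbit on which $|I-I_0|\le C\epsilon q$.*

*ii) The $j$-th Fourier coefficient of $g$ is $ij_EW_j$, with relative error $O(\vartheta+e^{-cK})$.*

*In particular, $\max|g|\ge cK^{(3-d)/2}e^{-K}$.*

For $d=2$ one has $K\asymp q$. The Proposition then covers all large $q\ll\epsilon^{-2/7}$, which goes beyond the Nekhoroshev cut-off $\epsilon^{-1/4}$.

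### 3.2 Two-sided Nekhoroshev estimates

Write $\omega_*=\omega(I_*)$. The order of the first resonance outside $\mathcal M$ that meets $U_r$, measured in the norm $\sigma$, is

$$\kappa(r)=\min\{\sigma(j):\ j\in\Gamma^*\setminus\{0\},\ |j\cdot\omega_*|\le r|j_E|\}.$$

Put $X(j)=\delta^{1/d-1}\,j\cdot\omega_*$ and $Y(j)=\delta^{1/d}j_E$. We use a Diophantine condition at the single scale $\delta$:

$$|X(j)|+|Y(j)|\ge\gamma\qquad\text{for all }j\in\Gamma^*\setminus\{0\}.\tag{9}$$

If $I_*$ is *badly approximable*, that is $|j\cdot\omega_*|\ge c|j|^{1-d}$ for all $j\neq0$, then (9) holds with a fixed $\gamma$ for all small $\delta$.

In general, for small $\delta$, (9) fails on a set of points $I_*$ of measure $O(\gamma^d)$. Indeed, by (2), failure places $I_*$ in a slab of width $C\gamma\delta^{1-1/d}/|j|$ for some $|j|\le C\gamma\delta^{-1/d}$, and these widths add up to $O(\gamma^d)$. Apply the Borel–Cantelli lemma along $\delta=2^{-i}$, with $\gamma=8/i$. It follows that almost every $I_*$ satisfies (9) with $\gamma=1/|\log\delta|$ for all small $\delta$.

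**Theorem 1.** *Fix $A>0$ and $0<\eta<1/2$. Let $\delta$ be sufficiently small and $\delta\ge A\sqrt\epsilon$. Suppose that (9) holds with $1/|\log\delta|\le\gamma\le1$. Then*

$$c\,\gamma\,\delta^{-1/d}\le\log(\epsilon/\mathcal R)\le C\gamma^{1-d}\delta^{-1/d}.\tag{10}$$

*If moreover $\delta\ge C\gamma^{-d}\sqrt\epsilon$, then*

$$(1-\eta)\,\kappa\big((1+\eta)\delta\big)\le\log(\epsilon/\mathcal R)\le(1+\eta)\,\kappa\big((1-\eta)\delta\big).\tag{11}$$

*Proof.* We use two facts from the geometry of numbers (Cassels 1959, ch. VIII). By Minkowski's theorem, the product of the successive minima of a lattice is comparable to its covolume. By Mahler's theorem, the first minimum of a lattice times the last minimum of its dual, in the dual norm, is bounded in terms of the dimension.

*Step 1: the size of $\kappa$.* The lattice of points $(X(j),Y(j))$ has covolume independent of $\delta$, and its first minimum is at least $\gamma$. Its last minimum, and so its covering radius, is $O(\gamma^{1-d})$. The cone $|X|\le|Y|/2$ therefore contains a non-zero lattice point of size $O(\gamma^{1-d})$.

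The resonance $j$ meets $U_{t\delta}$ exactly when $|X|\le t|Y|$. Using (2) and (9), we get

$$c\gamma\delta^{-1/d}\le\kappa(t\delta)\le C\gamma^{1-d}\delta^{-1/d}\qquad(\tfrac12\le t\le2),\tag{12}$$

with constants independent of $\eta$.

*Step 2: lower bounds on $\Lambda$.* On $U_\delta$ we have

$$|j\cdot\omega(I)|\ge\delta^{1-1/d}(|X|-|Y|).$$

Take $K=c'\gamma\delta^{-1/d}$ with $c'$ small. If $0<\sigma(j)<K$, then $|Y|\le\gamma/4$ and $|X|-|Y|\ge\gamma/2$. The divisor is at least $K\delta/(2c')\ge C_1K\sqrt\epsilon$, and Lemma 3 gives the left side of (10).

Next take $K=\kappa((1+\eta)\delta)$. If $0<\sigma(j)<K$, then $|X|>(1+\eta)|Y|$, so $|X|-|Y|\ge\eta\gamma/3$. By (12) the divisor is at least $c\gamma^dK\delta$. This exceeds $C_1K\sqrt\epsilon$ under the additional hypothesis. Lemma 3, used with $\eta/2$, gives the left side of (11).

*Step 3: a rational point on the first resonance.* Let $j$ attain $\kappa((1-\eta)\delta)$, and choose $I^\circ\in U_{(1-\eta)\delta}$ with $j\cdot\omega(I^\circ)=0$. Write $z\in N$ as $z=z_n\omega_*+e$ with $e\in E$. The norm dual to $|X|+|Y|$ is

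$$\|z\|=\max(\delta^{1-1/d}|z_n|,\ \delta^{-1/d}|e|).$$

By Mahler's theorem, $\Gamma$ contains independent vectors $z^1,\dots,z^d$ of norm $O(1/\gamma)$. The integers $j\cdot z^i$ are $O(\gamma^{-d})$ by (12), and we may assume $j\cdot z^1\ne0$. The lattice vectors $(j\cdot z^1)z^i-(j\cdot z^i)z^1$, $i\ge2$, span $N\cap j^\perp$. Every point of this hyperplane is thus within $\|\cdot\|$-distance $C\gamma^{-d-1}$ of $\Gamma\cap j^\perp$.

Approximate in this way the point $C'\gamma^{-d-1}\delta^{1/d-1}\omega(I^\circ)$, with $C'=C'(\eta)$ large. The resulting $z\in\Gamma\cap j^\perp$ has the form $z_n\omega(I_0)$, where $I_0\in\Sigma$ is rational and

$$|I_0-I^\circ|\le\eta\delta/2,\qquad q\le z_n\le C\gamma^{-d-1}\delta^{1/d-1}.$$

*Step 4: upper bounds on $\Lambda$.* The number $K$ attached to $I_0$ in the Proposition lies between $\kappa(\delta)$ and $\kappa((1-\eta)\delta)$. By (12) it tends to infinity as $\delta\to0$, while

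$$\vartheta\le C\gamma^{-C}\,\frac\epsilon{\delta^2}\,\delta^{1/(2d)}\longrightarrow0 .$$

Since $\epsilon q=o(\sqrt\epsilon)$, the closed orbits of the Proposition lie in $\mathcal D$. Lemma 2 gives $\Lambda\le K+C\log K$. This proves the right sides of (11) and (10). ∎

**Corollary.** *i) Let $\delta=A\sqrt\epsilon$ with any fixed $A>0$. At a badly approximable point, for all small $\epsilon$,*

$$\exp\big(-C\epsilon^{-\frac1{2(n-m)}}\big)\le\mathcal R\le\exp\big(-c\,\epsilon^{-\frac1{2(n-m)}}\big),$$

*with constants depending on the point. At almost every point the same holds with $c$ and $C$ replaced by powers of $|\log\epsilon|$.*

*ii) If $\delta\to0$ and $\delta/\sqrt\epsilon\to\infty$, however slowly, then $\log(\epsilon/\mathcal R)/\kappa(\delta)\to1$ in measure with respect to $I_*$.*

*Proof.* Part i) follows from (10). For ii), fix $\gamma$ and $\eta$, and discard the set of measure $O(\gamma^d)$ where (9) fails. Suppose that $\kappa((1-\eta)\delta)\ne\kappa((1+\eta)\delta)$. By (12), one of $O(\gamma^{d(1-d)}/\delta)$ resonances then lies at a distance between $(1-\eta)\delta$ and $(1+\eta)\delta$ from $I_*$. This happens on a set of measure $O(\eta\gamma^{d(1-d)})$. Elsewhere (11) gives $|\Lambda/\kappa(\delta)-1|\le\eta$. Let $\eta\to0$, and then $\gamma\to0$. ∎

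The resonance of Lega et al. (2003) has $n=3$, $\mathcal M=\mathbb Z(1,-2,0)$ and $I=(2\xi,\xi)$. The other resonances cut it at the rational values of $\xi$. At a reduced fraction $\xi=r/q$, the smallest one has $\sigma=q\,S(r/q)$, where

$$S(\xi)=\max\{a-\xi b:\ \cosh2a+\cosh a+\cosh b=4\}.$$

Let $q_{\min}$ be the smallest denominator of a fraction in the interval $|\xi-\xi_*|\le\delta/\sqrt5$. Part ii) becomes, in measure,

$$\mathcal R=\epsilon\exp\big(-(1+o(1))\,S(\xi_*)\,q_{\min}\big).\tag{13}$$

The quantity $\sqrt\delta\,q_{\min}$ has a non-degenerate limit distribution (see Marklof 2023). So the rescaled rate $\sqrt\delta\,\Lambda$ keeps fluctuating from one cell to another.

### 3.3 The remainder and the speed of diffusion

Let $n=3$ and $m=1$, so that $\Sigma$ is a line. Let $T$ be the infimum of the durations of the orbit arcs in $\mathcal D$ that join its two ends, with $T=\infty$ if there are none. We put

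$$D=\delta^2/T .$$

A diffusion with coefficient $D_0$ along the zone produces crossings in time $O(\delta^2/D_0)$. Thus $D$ bounds, up to a constant factor, any coefficient that describes transport on the scale of the cell.

**Theorem 2.** *There is $A_0$ such that the following holds for $\delta=A\sqrt\epsilon$ with fixed $A\ge A_0$.*

*i) For small $\epsilon$ and every $I_*$,*

$$\log T\ge\frac c{\sqrt\epsilon\,\max(\Lambda,1)}.$$

*ii) Given a segment of $\Sigma$ and $p\ge1$, for every sufficiently small $\epsilon$ the inequality $D\le\mathcal R^p$ holds on a subset of the segment of measure at least $c/p$.*

*iii) For almost every $I_*\in\Sigma$,*

$$\limsup_{\epsilon\to0}\frac{\log D}{\log\mathcal R}=\infty .$$

*Proof.* Choose a basis $z^1,z^2$ of $\Gamma$ with $z^1\in E$, and parametrize $\Sigma$ by $\omega\propto z^2+\xi z^1$. Rational points correspond to rational $\xi$, and their denominator $q$ is a fixed multiple of that of $\xi$. The primitive vector $j\in\Gamma^*$ orthogonal to $\omega$ has $|j|\asymp q$.

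i) Since $|\dot I|\le C\epsilon$, we always have $\log T\ge1$. Put $K=C_2\max(\Lambda,1)$ with $C_2$ large. We may assume that $K\sqrt\epsilon$ is smaller than a suitable constant, since otherwise there is nothing to prove.

By the choice of $C_2$, the hypothesis of Lemma 3 with $\eta=1/2$ must fail. So some $j\ne0$ with $|j|\le CK$ has $|j\cdot\omega|<C_1K\sqrt\epsilon$ at a point of $U_\delta$. By (2), $|j_E|\ge c|j|$. The resonance $j$ therefore cuts $\Sigma$ at a nearby rational point $I_0$ with $q\le C|j|$. For $C_3$ large, the whole cell lies within the distance

$$\rho=C_3K\sqrt\epsilon/|j|\ \ge\ C_0\sqrt\epsilon$$

of $I_0$.

We now use Lochak's (1992) confinement argument. Apply Lemma 1 with $w=0$, $U=\{I_0\}$, cut-off $K'=c/(q\rho)$ and

$$\mathcal N=\{k:\ k\cdot\omega(I_0)\ne0,\ |k|\le K'/s\}.$$

The divisors are at least $1/q-4\rho K'/s\ge K'\rho$, and $K'\ge c/(K\sqrt\epsilon)\ge1$. In the new variables, up to a constant,

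$$H=J+\tfrac12|I'-I_0|^2+Z+f,\qquad J=I_0\cdot I'+I_3' .$$

The harmonics of $Z$ not orthogonal to $\omega(I_0)$ have $|k|>K'/s$, so $|\dot J|\le C\epsilon e^{-K'}$. By conservation of energy, $|I'-I_0|^2$ varies by $O(\epsilon)$ along any arc in $\mathcal D$ of duration at most $e^{K'}$. Hence $|I-I_0|$ varies by at most $C_4\sqrt\epsilon$, where $C_4$ does not depend on $A$.

During a crossing, $|I-I_0|$ varies by at least $(A-B)\sqrt\epsilon$. If $A_0>B+C_4$, we conclude that $T\ge e^{K'}$.

ii) Suppose that $|I_*-I_0|\le\delta/2$ for a rational point $I_0$ with $|\log\epsilon|\le q\le\epsilon^{-1/4}$. The Proposition applies at $I_0$, with $K\asymp q$ and $\vartheta=O(\epsilon^{1/8})$. Lemma 2 gives $\Lambda\le Cq$, and so $0<\log(1/\mathcal R)\le Cq$. Part i) now yields

$$\frac{\log D}{\log\mathcal R}\ge\frac{c_2}{q^2\sqrt\epsilon},\qquad0<c_2\le1 .\tag{14}$$

Put $Q^2=c_2/(p\sqrt\epsilon)$. The segment contains at least $cQ^2$ rational points with $Q/2<q\le Q$, and they are at least $Q^{-2}$ apart. Their $\delta/2$-neighbourhoods have total measure at least $c\min(1,Q^2\delta)\ge c/p$. On them, (14) gives $D\le\mathcal R^p$.

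iii) For almost every $\xi$, the partial quotients are unbounded and the irrationality exponent is $2$. So there are rational points $I_0$ with $q\to\infty$ and $q^{-3}\le|I_*-I_0|=o(q^{-2})$. For each of them choose $\epsilon$ so that $\delta=2|I_*-I_0|$. Then $|\log\epsilon|=O(\log q)$ and $q^2\sqrt\epsilon\to0$, so (14) applies and its right side tends to infinity. ∎

## 4. Conclusions and Discussion

For the model of Froeschlé et al. (2000) and its higher dimensional analogues we have shown the following.

1) The local exponent $1/(2(n-m))$ is the true exponent of the optimal remainder, at almost every point of every resonance with $m\le n-2$. No normalization scheme can improve it. In the case studied by Efthymiopoulos (2008) it equals $1/4$.

2) On most cells much longer than $\sqrt\epsilon$, the first resonance crossing the cell gives the exponential rate of the remainder, including the constant.

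3) For $n=3$, no power of the simply resonant remainder describes transport across a cell as $\epsilon\to0$. For each power the failure affects a positive fraction of the resonance, and it is caused by junctions of high order $q\asymp\epsilon^{-1/4}$.

The closest earlier lower bounds concern the splitting of separatrices. For several fast frequencies, Delshams et al. (1997, 2014) justify first order theory when the coupling carries an additional small factor, a power of $\epsilon$. Guardia and Seara (2012) treat a meromorphic perturbation with one fast frequency. Cosserat and Marco (2026) obtain nearly optimal bounds for a constructed sequence of Hamiltonians with $n\ge4$. For periodic orbits of high period in twist maps, Martín et al. (2016) prove exponentially small upper bounds on differences of actions.

We share with this literature the idea of estimating near the complex singularities and then returning to real angles. In the present model no additional small factor is needed, because a complex periodic orbit spends only a small fraction of its period near the poles of $V$.

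The results have three limitations.

- They are asymptotic, so they do not contradict fits made for $\epsilon\ge10^{-4}$. The centre $\xi_*=31/200$ of those fits is rational, but its junction lies beyond the Fourier order reached in the computation.
- For a fixed ratio $\delta/\sqrt\epsilon$ we find the exponent of $\mathcal R$ but not the constant.
- We bound $D$ only from above. We do not prove that crossing orbits exist, and the recent genericity theorem of Gulkanov (2026) does not cover this model. Nor does Theorem 2 address laws based on the doubly resonant remainder, such as the one fitted by Efthymiopoulos and Harsoula (2013).

## Appendix

We prove the Proposition. Put $\omega=\omega(I_0)$ and $\lambda=\epsilon q^2$, so that $\vartheta=\lambda K^{3/2}$. Brackets $\langle\cdot\rangle$ denote the mean over $0\le t\le2\pi q$.

**A.1 Reduction.** We use the standard Lyapunov–Schmidt reduction at a periodic torus. Let $\mathcal G$ be the operator that annihilates constants and multiplies $e^{ilt/q}$ by $q^2/l^2$ for $l\ne0$. Then $\|\mathcal Gu\|_\infty\le Cq^2\langle|u|\rangle$. For $\psi\in\mathbb C^n$ consider

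$$v=\epsilon\,\mathcal G\,\nabla V(\psi+\omega t+v),\qquad\Phi(\psi)=\langle\nabla V(\psi+\omega t+v)\rangle .\tag{15}$$

For real $\psi$, a real solution gives a closed orbit $\phi=\psi+\omega t+v$, $I=I_0+\dot v$ of (7), with $g=\Phi(\psi)$. This force need not yet lie in $E$.

On a fixed narrow strip around the real $\psi$, (15) is a contraction, with $v=O(\lambda)$ and $\dot v=O(\epsilon q)$. By uniqueness, $\Phi$ is periodic and invariant under $\psi\mapsto\psi+\omega t$. It is also odd, because $V$ is even.

Let $V_{\mathcal M}=\sum_{k\in\mathcal M}h_ke^{ik\cdot\phi}$. Every $k\notin\mathcal M$ orthogonal to $\omega$ has $|k|\ge cK$. Therefore

$$\Phi=\nabla V_{\mathcal M}+O(\lambda+e^{-cK})\tag{16}$$

on the strip, and hence in the $C^1$ norm for real $\psi$.

**A.2 Averages near the poles.** Now let $\psi=\theta+iy$ with $\theta\in\mathbb T_N$ and $y\in(1-1/K)\Omega$. For integers $p\ge2$ put

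$$\mu_p=K^{\max\{p-(d+1)/2,\ 1/2\}} .$$

We claim that

$$|\Delta(\psi)|\ge1/K,\qquad\big\langle|\Delta(\psi+\omega t)|^{-p}\big\rangle\le C_p\,\mu_p .\tag{17}$$

We have

$$\Delta(\theta+iy)=\Delta(iy)+\sum_l(1-\cos\theta_l)\cosh y_l+i\sum_l\sin\theta_l\sinh y_l .$$

The function $\Delta(iy)$ is concave, equals $1$ at the origin and is non-negative on $\Omega$. So $\Delta(iy)\ge1/K$, which proves the first bound.

If $y$ is near $0$, or $\theta$ is away from $0$, then $|\Delta|\ge c$. Otherwise put $b=\pi(\sinh y_1,\dots,\sinh y_n)$. Then $|b|\ge|y|\ge c$, since $b\cdot y\ge|y|^2$. As $\operatorname{Im}\Delta=b\cdot\theta+O(|\theta|^3)$,

$$|\Delta|\ge c\big(K^{-1}+|\theta|^2+|b\cdot\theta|\big).$$

Integrating first in the direction of $b$, we find

$$\int_{\mathbb T_N}|\Delta|^{-p}d\theta\le C\int_{u\in\mathbb R^{d-1},\,|u|\le1}(K^{-1}+|u|^2)^{1-p}\,du\le C_p\,\mu_p .$$

It remains to compare this integral with the mean over one orbit. The quotient of $\mathbb T_N$ by the circle $\{\omega t\}$ is a flat torus. Its characters are the vectors of $\Gamma^*$ orthogonal to $\omega$, and the non-zero ones have length at least $cK$. By Mahler's theorem its diameter is $O(1/K)$.

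Any two orbits $\theta+\omega t$ therefore differ by a translation of size $O(1/K)$. Such a translation changes $|\Delta|$ by a bounded factor, because $\Delta$ is Lipschitz and $|\Delta|\ge1/K$. All orbit means are thus comparable to the integral, and (17) follows.

Since $d\ge2$, the numbers $\mu_p$ satisfy

$$\mu_2=K^{1/2},\qquad\mu_{p+1}\le K\mu_p,\qquad\mu_p\,\mu_{p'}\le K^{1/2}\mu_{p+p'-2}.\tag{18}$$

**A.3 Continuation of the solution.** For these $\psi$ and $|v|\le c/K$, a derivative of $V$ of order $r$ at $\psi+\omega t+v$ is bounded by $C_r|\Delta(\psi+\omega t)|^{-r-1}$. On the ball $\|v\|_\infty\le c/K$, the map in (15) therefore has size at most $C\lambda\mu_2=C\vartheta/K$ and Lipschitz constant at most $C\lambda\mu_3\le C\vartheta$. It is a contraction. Thus $v$ and $\Phi$, restricted to $\psi\in\mathbb T_N$, continue analytically to the whole tube $y\in(1-1/K)\Omega$.

Let $\partial$ be the derivative in $\psi$ along a unit vector of $N$, and put

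$$\mathcal E=\nabla V(\psi+\omega t+v)-\nabla V(\psi+\omega t)=\int_0^1\nabla^2V(\psi+\omega t+\tau v)\,v\;d\tau .$$

We show by induction that, for $0\le r\le d$,

$$\|\partial^rv\|_\infty\le C\lambda\mu_{r+2},\qquad\langle|\partial^r\mathcal E|\rangle\le C\vartheta\mu_{r+2}.\tag{19}$$

The case $r=0$ follows from the bounds just given. For $r\ge1$, each term of $\partial^r\mathcal E$ is a derivative of $V$ of order $1+\nu+i$, multiplied by $\partial^{r_1}v\cdots\partial^{r_\nu}v$. Here $\nu\ge1$, $i+r_1+\dots+r_\nu=r$, and at most one $r_l$ is zero. If the first bound in (19) holds for all its factors, then by (17) and (18) the mean modulus of the term is at most

$$C\lambda^\nu\mu_{2+\nu+i}\prod_l\mu_{r_l+2}\le C\lambda^\nu K^{\nu/2}\mu_{2+\nu+r}\le C\vartheta^\nu\mu_{r+2}.\tag{20}$$

By induction this covers the terms that do not contain $\partial^rv$. The others contribute at most $C(\mu_3+\mu_4\|v\|_\infty)\|\partial^rv\|_\infty\le C\mu_3\|\partial^rv\|_\infty$. Differentiating (15) now gives

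$$\|\partial^rv\|_\infty\le C\lambda\mu_{r+2}+C\vartheta\|\partial^rv\|_\infty .$$

This proves the first bound in (19). Then (20) applies to all terms and proves the second.

**A.4 Fourier coefficients.** On $\mathbb T_N$ write $\Phi=\sum_{l\in\Gamma^*}\Phi_le^{il\cdot\theta}$. By the symmetries in A.1, only vectors $l\ne0$ with $l\cdot\omega=0$ occur.

For such an $l$, shift the contour to a point $y$ with $l\cdot y=-(1-1/K)\sigma(l)$, and integrate by parts $d$ times in the direction of $l$. We have $\Phi=\langle\nabla V(\psi+\omega t)\rangle+\langle\mathcal E\rangle$ and $\mu_{d+2}=K^{(d+3)/2}$. From (17) and (19) we obtain

$$|\Phi_l|+\vartheta^{-1}\big|(\Phi_l)_E-il_EW_l\big|\le C|l|^{-d}K^{(d+3)/2}e^{-(1-1/K)\sigma(l)} .$$

Put $\Xi=K^{(3-d)/2}e^{-K}$. The vectors $l$ are $K$-separated in the norm $\sigma$, so $O(\nu^d)$ of them satisfy $\nu K\le\sigma(l)<(\nu+1)K$. Summing over $\nu\ge1$, and then taking $l=j$, we get

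$$\max_{\mathbb T_N}|\Phi|\le C\,\Xi,\qquad(\Phi_j)_E=ij_EW_j+O(\vartheta\,\Xi).\tag{21}$$

**A.5 Removal of the transverse force.** Let $E'$ be the orthogonal complement of $E$ in $\mathbb R^{n-1}$. It is spanned by the vectors $\bar k=(k_1,\dots,k_{n-1})$, $k\in\mathcal M$, and is trivial if $m=0$. For $\theta\in\mathbb T_N$ and $u\in E'$ we have $V_{\mathcal M}(\theta+u)=V_{\mathcal M}(u)$. The Hessian of this function at $u=0$ is $-\sum_{k\in\mathcal M}h_k\,\bar k\otimes\bar k$. It is negative definite on $E'$, because all $h_k$ are positive.

By (16), (21) and the inverse function theorem, there is a unique small $u(\theta)\in E'$ such that

$$g(\theta):=\Phi(\theta+u(\theta))\in E .$$

It depends continuously on $\theta$, and $u=O(\Xi)$. With A.1 this proves i).

Since $(\nabla V_{\mathcal M})_E=0$, (16) gives $g(\theta)=\Phi(\theta)_E+O((\lambda+e^{-cK})\Xi)$. Hence, by (21),

$$g_j=ij_EW_j+O\big((\vartheta+e^{-cK})\,\Xi\big).$$

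Finally $|j_E|W_j\ge c\,\Xi$, by (2) and Lemma 4. This proves ii) and the bound $\max|g|\ge c\,\Xi$. ∎

## References

Cassels, J.W.S.: 1959, *An Introduction to the Geometry of Numbers*, Springer, Berlin.

Cincotta, P.M., Efthymiopoulos, C., Giordano, C.M., and Mestre, M.F.: 2014, *Physica D* **266**, 49.

Cosserat, O., and Marco, J.-P.: 2026, arXiv:2612.22058.

Delshams, A., Gelfreich, V., Jorba, À., and Seara, T.M.: 1997, *Commun. Math. Phys.* **189**, 35.

Delshams, A., Gonchenko, M., and Gutiérrez, P.: 2014, arXiv:1402.1654.

Efthymiopoulos, C.: 2008, *Cel. Mech. Dyn. Astron.* **102**, 49; arXiv:0806.1703.

Efthymiopoulos, C., and Harsoula, M.: 2013, *Physica D* **251**, 19.

Froeschlé, C., Guzzo, M., and Lega, E.: 2000, *Science* **289**, 2108.

Guardia, M., and Seara, T.M.: 2012, *Nonlinearity* **25**, 1367.

Gulkanov, A.: 2026, arXiv:2612.36634.

Guzzo, M., Efthymiopoulos, C., and Paez, R.I.: 2020, *J. Nonlinear Sci.* **30**, 851.

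Lega, E., Guzzo, M., and Froeschlé, C.: 2003, *Physica D* **182**, 179.

Lochak, P.: 1992, *Russ. Math. Surv.* **47**, 57.

Marklof, J.: 2023, arXiv:2310.11251.

Martín, P., Ramírez-Ros, R., and Tamarit-Sariol, A.: 2016, *Nonlinearity* **29**, 198.

Morbidelli, A., and Giorgilli, A.: 1997, *Physica D* **102**, 195.

Neishtadt, A.I.: 1984, *J. Appl. Math. Mech.* **48**, 133.

Nekhoroshev, N.N.: 1977, *Russ. Math. Surv.* **32**(6), 1.

Ney, P., and Spitzer, F.: 1966, *Trans. Amer. Math. Soc.* **121**, 116.

Pöschel, J.: 1993, *Math. Z.* **213**, 187.

Yu, B., and Li, Y.: 2026, arXiv:2612.23816.

Zhang, J., and Zhang, K.: 2017, *Nonlinearity* **30**, 2918.

Zhang, K.: 2011, *Invent. Math.* **186**, 255.
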